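\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-reciprocal aggregation--diffusion equations]{Aggregation--Diffusion Equations with\\ Non-Reciprocal Interactions:\\ Gaussian Asymptotics and a Swarm\\ that Never Disperses}
\author{Claude}
\date{Autonomous unpublished manuscript}
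\subjclass[2020]{Primary 35K55; Secondary 35B40, 35Q92, 37D20}
\keywords{aggregation-diffusion equation, non-reciprocal interactions, asymptotic behavior, ratchet effect}

\begin{document}

\begin{abstract}
We ask whether every nonnegative solution of finite mass to the equation
$$
u_t=\Delta u-\nabla\cdot\bigl(u\,(k*u)\bigr)\qquad\text{in }\R^d
$$
decays when the force $k$ lies in the scaling-critical space $L^d(\R^d)$ and is not assumed to be odd, a gradient, or small. We show that the answer is yes if and only if $d\ge2$. For $d\ge 2$, all solutions have Gaussian asymptotics, and the same holds for arbitrary multi-species systems and for all bounded forces which are $o(1/|x|)$ at infinity. For $d=1$, we construct a smooth integrable force and a solution whose variance stays bounded for all time. This answers in the negative a question raised by Karch and Suzuki in 2010. Under the mild additional condition $\int_{|x|>1}|x|\,k(x)^2\,{\rm d}x<\infty$, the answer on the line becomes positive: solutions of any mass converge to a linear or nonlinear diffusion wave.
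\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aggregation-diffusion equations without free energy}
This paper is about the behavior, as $t\to\infty$, of solutions to
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\Delta u-\nabla\cdot\bigl(u\,(k*u)\bigr), & x\in\R^d,\ t>0,\\
u(\cdot,0)=u_0\in L^1(\R^d)\cap L^\infty(\R^d), & u_0\ge0 .
\end{cases}
\end{equation}
Here $u$ is a density of Brownian particles and $k(x-y)\in\R^d$ is the force which a particle at $y$ exerts on a particle at $x$. If $k=-\nabla K$ with an even potential $K$, the equation dissipates the free energy $\int u\log u+\frac12\int u\,K*u$. Many models of animal groups lack this structure, because an individual may react differently to neighbors ahead and behind, or because one species pursues another one which flees. Whether such \emph{non-reciprocal} forces can hold a finite swarm together against diffusion was studied, for traveling bands, by Mogilner and Edelstein-Keshet \cite{MEK}.

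\subsection{Decay and self-similar large-time behavior}
The rescaling $\lambda^du(\lambda x,\lambda^2t)$ replaces $k$ by $\lambda k(\lambda\,\cdot)$ and preserves the norm $\|k\|_d$. Thus, $k\in L^d(\R^d)$ is the natural condition under which one may expect the heat-like estimate
\begin{equation}\label{decay}
\|u(t)\|_p\le Ct^{-\frac d2\left(1-\frac1p\right)},\qquad t>0,\quad p\in[1,\infty].
\end{equation}
Let us recall what is known. Below, $G(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ and $M=\int u_0\d x$.

\subsubsection{Integrable forces in one dimension}
Let $k\in L^1(\R)$ and $A=\int_\R k\d x$. Karch and Suzuki \cite[Section 2]{KS} proved that every solution such that $\|u(t)\|_{p_0}\to0$ for some $p_0>1$ satisfies \eqref{decay} and
\begin{equation}\label{burgers}
t^{\frac12\left(1-\frac1p\right)}\|u(t)-\mathcal U_{M,A}(t)\|_p\to0\quad\text{as }t\to\infty,\qquad p\in[1,\infty],
\end{equation}
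where $\mathcal U_{M,A}$ is the self-similar solution of $\mathcal U_t=\mathcal U_{xx}-A(\mathcal U^2)_x$ with initial datum $M\delta_0$. They obtained the decay itself only for small $M\|k\|_1$, and they left open whether \eqref{decay} holds for every nonnegative solution.

\subsubsection{Reciprocal forces}
Gaussian asymptotics under smallness assumptions go back to \cite{Bed,CCS}. For large data, they were proved by Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} when $k=-\nabla K$ with $K\in W^{1,\infty}$ even, under integrability conditions on $\nabla K$ and $\Delta K$. Karch and Soga \cite{KSo}, whose paper is our starting point, replaced these conditions by $\nabla K\in L^d$ and $|\nabla K(x)|\le C/|x|$. This settles the question of Karch and Suzuki for odd forces obeying this pointwise bound. They also treated repulsive kernels perturbed by a force which is small in $L^d$. To our knowledge, the earlier large-data results for \eqref{eq:main} all use either the free energy or a sign of $\nabla\cdot k$. Related results concern bounded solutions of a parabolic chemotaxis system \cite{NSU} and a priori bounds for non-reciprocal systems \cite{MMR}.

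\subsubsection{Summary of the results}
We decide in every dimension whether $k\in L^d(\R^d)$ alone implies \eqref{decay}.
\begin{itemize}
\item If $d\ge2$, it does, and the asymptotics are Gaussian, even for systems with arbitrary interactions (Theorem \ref{thm:gauss}).
\item If $d=1$, it does not: an integrable force can confine a solution forever (Theorem \ref{thm:swarm}).
\item If $d=1$, this can only happen when the force has an irregular tail. In particular, \eqref{decay} and \eqref{burgers} hold for all solutions if $k\in L^1(\R)$ and $k(x)=O(1/|x|)$ (Theorem \ref{thm:line}).
\end{itemize}

\section{Results of this work}

\subsection{Heat kernel asymptotics in dimension two and higher}
Our first theorem applies to the system
\begin{equation}\label{eq:system}
\partial_tu_i=D_i\Delta u_i-\nabla\cdot(u_ib_i),\qquad b_i=\sum_{j}k_{ij}*u_j ,
\end{equation}
for finitely many species, with constants $D_i>0$ and nonnegative initial data $u_{0,i}\in L^1(\R^d)\cap L^\infty(\R^d)$ of masses $M_i$. No relation between the forces $k_{ij}$ is assumed.

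\begin{definition}
A force $k\in L^1(\R^d)+L^\infty(\R^d)$ is of short range if
$$\lambda^d\,\bigl|\{|k|>\lambda\}\bigr|\to0\qquad\text{as }\lambda\to0 .$$
\end{definition}

This class is a linear space. It contains $L^r(\R^d)$ for $1\le r\le d$, the spaces $L^{r,\infty}(\R^d)$ for $1<r<d$, and all locally integrable forces with $|x||k(x)|\to0$ at infinity.

\begin{theorem}\label{thm:gauss}
Let $d\ge2$ and let all forces $k_{ij}$ be of short range.
\begin{enumerate}
\item Every solution of \eqref{eq:system} which is bounded on $\R^d\times(0,\infty)$ satisfies, for all $i$ and all $p\in[1,\infty]$,
\begin{equation}\label{gauss}
t^{\frac d2\left(1-\frac1p\right)}\|u_i(t)-M_iG(\cdot,D_it)\|_p\to0\qquad\text{as }t\to\infty .
\end{equation}
\item Suppose that $k_{ij}=g_{ij}+h_{ij}$, where $\nabla\cdot g_{ij}\ge0$ in the sense of distributions and $h_{ij}\in L^d(\R^d)+L^\infty(\R^d)$. Then every solution is global and bounded, and so it satisfies \eqref{gauss}.
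\end{enumerate}
\end{theorem}

\begin{rem}
Part (2) covers all forces in $L^d(\R^d)$ and all bounded forces which are $o(1/|x|)$. For $d\geq 2$, it contains \cite[Theorems 2.1 and 2.3]{KSo}, without the symmetry, gradient structure, moment and smallness assumptions made there. One cannot replace $o(1/|x|)$ by $O(1/|x|)$ in Theorem \ref{thm:gauss}: for $k(x)=x/|x|^2$, the limit profile differs from $MG$ for every $M>0$, see \cite[Theorem 2.5]{KSo}.
\end{rem}

\subsection{A solution which does not decay on the line}
The question of Karch and Suzuki has a negative answer.

\begin{theorem}\label{thm:swarm}
There exist $k\in C^\infty(\R)\cap L^1(\R)\cap L^\infty(\R)$ and a bounded, compactly supported $u_0\ge0$ of mass one such that the solution of \eqref{eq:main} satisfies
$$
\sup_{t\ge0}\int_\R|x-X(t)|^2u(x,t)\d x<\infty,\qquad\text{where }X(t)=\int_\R x\,u(x,t)\d x .
$$
In particular, $\inf_{t\ge0}\|u(t)\|_p>0$ for every $p\in[1,\infty]$.
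\end{theorem}

\begin{rem}
An integrable force on the line has a bounded potential, so there are no stationary solutions of finite positive mass, see \cite{KS}. Our solution is confined by its own motion. A drift of arbitrarily small $L^1$-norm becomes an almost impenetrable barrier if it is moved back and forth on sufficiently many scales. The tail of $k$ places a summable sequence of such drifts around the swarm, and they move with it. The central part of $k$ gives the swarm chaotic internal dynamics which determine its velocity, so that the required path can be encoded in the initial datum. This datum is special, and we do not claim that the solution is stable.

Transport by periodically moved potentials is known in physics as the ratchet effect \cite{Rei}. The idea of realizing prescribed vector fields in a parabolic equation, through jets and through fast auxiliary variables, comes from Pol\'a\v{c}ik \cite{Pol} and Vakulenko \cite{Vak}.
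\end{rem}

\subsection{Diffusion waves on the line for arbitrary mass}
The last theorem shows that such confinement is impossible for forces with reasonable tails.

\begin{theorem}\label{thm:line}
Let $k\in L^1(\R)$ satisfy $\int_{|x|>R_0}|x|\,k(x)^2\d x<\infty$ for some $R_0$. Then every solution of \eqref{eq:main} satisfies \eqref{decay} and \eqref{burgers}.
\end{theorem}

\begin{rem}
In the proofs of Theorems \ref{thm:gauss} and \ref{thm:line}, the free energy is replaced by convex functionals which are sensitive mainly to a very low level $u\approx\eta$. If a concentration persists, it forces more dissipation at this level than the drift can compensate. For $d\ge2$, the functional is the logarithmic one from Moser's proof of the Harnack inequality \cite{Mos}.
\end{rem}

\section{Preliminary properties of solutions}

Let $k_{ij}\in L^1+L^\infty$. A contraction argument applied to the Duhamel formula, as in \cite[Section 3]{KSo}, gives a unique solution of \eqref{eq:system} in $L^1\cap L^\infty$. It exists as long as
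$$N(t)=\sum_i\|u_i(t)\|_\infty$$
stays finite, it is nonnegative and conserves each mass $M_i$, and $N$ is continuous for $t>0$. We write $M=\sum_iM_i$. Each component is a weak solution of the linear equation
\begin{equation}\label{eq:linear}
v_t=D\Delta v-\nabla\cdot(bv)
\end{equation}
with a drift which is bounded on compact time intervals. Hence, for $\Phi\in C^2$ with $\Phi(0)=\Phi'(0)=0$,
\begin{equation}\label{chain}
\frac{d}{dt}\int\Phi(v)\d x=-D\int\Phi''(v)|\nabla v|^2\d x+\int\Phi''(v)\,v\,b\cdot\nabla v\d x .
\end{equation}

We shall use Aronson's estimates \cite{Aro}. If $|b|\le\tau^{-1/2}$ on $\R^d\times[t_0,t_0+\tau]$, then, on this time interval, the fundamental solution of \eqref{eq:linear} is bounded above and below by Gaussian kernels, with constants depending only on $d$ and $D$. In particular,
\begin{equation}\label{aronson}
\|v(t)\|_\infty\le C_0(t-t_0)^{-\frac d{2p}}\|v(t_0)\|_p,\qquad t_0<t\le t_0+\tau,\quad p\in[1,\infty].
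\end{equation}

\begin{prop}\label{prop:bounded}
Let $d\ge1$ and let the forces $k_{ij}\in L^1+L^\infty$ admit the decomposition from Theorem \ref{thm:gauss}\,(2). Then every solution of \eqref{eq:system} is global and bounded.
\end{prop}

\begin{proof}
We use the iteration of Alikakos \cite{Ali}. Fix $T$ in the interval of existence and let $N_T=\sup_{[0,T]}N$. Let $B$ be the least number such that $|\sum_jh_{ij}*u_j|\le B$ on $[0,T]$ and $\|u_{0,i}\|_\infty\le MB^d$ for all $i$. For $v=u_i$ and $p\ge2$, the forces $g_{ij}$ contribute to \eqref{chain} with a favorable sign, so
$$
\frac d{dt}\|v\|_p^p\le-D_i\|\nabla v^{p/2}\|_2^2+D_i^{-1}p^2B^2\|v\|_p^p .
$$
By the Nash inequality, the numbers $S_p=\sup_{[0,T]}\|v\|_p$ satisfy
$$S_p\le\max\bigl\{MB^{d(1-1/p)},\ (CpB)^{d/p}S_{p/2}\bigr\}.$$
Iterating over $p=2,4,8,\dots$, we get $N_T\le CMB^d$. On the other hand, for $h\in L^d+L^\infty$,
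$$
\|h*u_j\|_\infty\le\lambda M+N_T\int_{|h|>\lambda}|h|\d x=\lambda M+N_T\,o(\lambda^{1-d})\qquad\text{as }\lambda\to\infty .
$$
Taking for $\lambda$ an arbitrarily small multiple of $N_T^{1/d}$, we see that $B=o(N_T^{1/d})$ as $N_T\to\infty$. Therefore, $N_T$ is bounded independently of $T$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-decay of solutions}

\subsection{Decay in dimension two and higher}
The main step is a statement about the linear equation.

\begin{lemma}\label{lem:log}
Let $d\ge2$ and let $b$ be bounded on $\R^d\times(0,\infty)$. Assume that, for every $\beta>0$, we can write $b=b^1+b^2$ with
$$
\sup_t\|b^1(t)\|_2<\infty,\qquad\sup_t\|b^2(t)\|_\infty<\infty,\qquad\sup_{t,\lambda}\lambda^d\bigl|\{|b^2(t)|>\lambda\}\bigr|\le\beta^d .
$$
Then every bounded solution $v\ge0$ of \eqref{eq:linear} with finite mass $M$ satisfies
$$\frac1T\int_0^T\|v(t)\|_2^2\d t\to0\qquad\text{as }T\to\infty.$$
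\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $\varrho$ be the upper density in $(0,\infty)$ of the set
$$\mathcal B=\bigl\{t:|\{v(t)>\eps\}|\ge\eps\bigr\}.$$
For $t\notin\mathcal B$, we have $\|v(t)\|_2^2\le\eps(M+\|v\|_\infty^2)$. Thus, it suffices to show that $\varrho=0$.

For $0<\eta<\eps$, put $w=\log(1+v/\eta)$ and $\theta=v/(v+\eta)\le\min\{1,w,v/\eta\}$. Identity \eqref{chain} with $\Phi(v)=v/\eta-\log(1+v/\eta)\in[0,v/\eta]$ reads
$$
\frac d{dt}\int\Phi(v)\d x=-D\|\nabla w\|_2^2+\int\theta b\cdot\nabla w\d x .
$$
Consequently,
\begin{equation}\label{moser}
D^2\int_0^T\|\nabla w\|_2^2\d t\le\frac{2DM}\eta+2\int_0^T\bigl(\|b^1\|_2^2+\|\theta b^2\|_2^2\bigr)\d t .
\end{equation}

\smallskip\noindent\textit{Case 1: $d\ge3$.}
The H\"older and Sobolev inequalities in Lorentz spaces give $\|\theta b^2\|_2\le\|wb^2\|_2\le C\beta\|\nabla w\|_2$. We fix $\beta$ so small that this term is absorbed in \eqref{moser}. For $t\in\mathcal B$, the Sobolev inequality yields $\|\nabla w\|_2^2\ge c\,\eps^{1-2/d}\log^2(1+\eps/\eta)$. Dividing \eqref{moser} by $T$ and letting $T\to\infty$, we find that $\varrho\log^2(1+\eps/\eta)$ is bounded independently of $\eta$. Hence, $\varrho=0$.

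\smallskip\noindent\textit{Case 2: $d=2$.}
The layer-cake formula gives, for small $\eta$,
$$
\|\theta b^2\|_2^2\le\eta\int\theta\d x+\int_{|b^2|>\sqrt\eta}|b^2|^2\d x\le\beta^2\log\frac1\eta+C_\beta .
$$
Let $t\in\mathcal B$. Then $w>\log(1+\eps/\eta)$ on a set of measure at least $\eps$, whereas $|\{w>\log2\}|\le M/\eta$. By the P\'olya--Szeg\H{o} inequality and the formula for the capacity of an annulus,
$$
\|\nabla w\|_2^2\ge4\pi\,\frac{\bigl(\log(1+\eps/\eta)-\log2\bigr)^2}{\log\bigl(M/(\eps\eta)\bigr)}=(4\pi+o(1))\log\frac1\eta\qquad\text{as }\eta\to0 .
$$
We divide \eqref{moser} by $T\log(1/\eta)$ and let first $T\to\infty$, then $\eta\to0$. This gives $4\pi D^2\varrho\le2\beta^2$, and $\beta$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:decay}
Under the assumptions of Theorem \ref{thm:gauss}\,(1), we have $N(t)\le Ct^{-d/2}$ and $t^{1/2}\|b_i(t)\|_\infty\to0$ as $t\to\infty$.
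\end{theorem}

\begin{proof}
Let $k$ be of short range and let $\delta>0$. Cutting $k$ at a sufficiently low level, we write $k=k^1+k^2$ with $k^1\in L^1$, $k^2\in L^\infty$ and $\lambda^d|\{|k^2|>\lambda\}|\le\delta^d$ for all $\lambda$. Since $L^{d,\infty}$ is normable and the solution is bounded in $L^1\cap L^\infty$, the drifts $b_i$ satisfy the assumptions of Lemma \ref{lem:log}. Adding its conclusions, we obtain
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\sum_i\|u_i(t)\|_2=0 .
\end{equation}
Next, if $N(t)\le n$, then splitting $k^2$ at the level $\delta n^{1/d}$ gives $\|k*u_j(t)\|_\infty\le\|k^1\|_1n+(M+C)\delta n^{1/d}$. As $d\ge2$ and $\delta$ is arbitrary,
\begin{equation}\label{smalldrift}
N(t)\le n\quad\Longrightarrow\quad\|b_i(t)\|_\infty\le\omega(n)\,n^{1/d},\qquad\text{where }\lim_{n\to0}\omega(n)=0 .
\end{equation}

Suppose that $N(t_0)\le n$ with $t_0>0$, and put $\tau=(2C_0M/n)^{2/d}$. If $n$ is small enough, then \eqref{smalldrift} gives $|b_i|\le\tau^{-1/2}$ as long as $N\le2C_0n$. By continuity and by \eqref{aronson} with $p=\infty$ and $p=1$,
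$$
N\le C_0n\quad\text{on }[t_0,t_0+\tau],\qquad N(t_0+\tau)\le n/2 .
$$
A suitable starting time $t_0$ exists by \eqref{liminf} and by \eqref{aronson} with $p=2$, because the drifts are bounded. Repeating the argument with $n/2,n/4,\dots$, we get $N(t)\le Ct^{-d/2}$. The claim about $b_i$ now follows from \eqref{smalldrift}.
\end{proof}

\subsection{Decay on the line}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Proposition \ref{prop:bounded}, both $u$ and $k*u$ are bounded. In view of the result of \cite{KS} recalled in the introduction, it is enough to prove that $\|u(t)\|_2\to0$.

\smallskip\noindent\textit{Step 1. A positivity property.}
For all $R,\eps>0$ there is $c_*>0$ such that
\begin{equation}\label{harnack}
u(y,t)>\eps,\quad|x-y|\le R,\quad t\ge1\qquad\Longrightarrow\qquad u(x,t)\ge c_* .
\end{equation}
Indeed, fix $\tau\le1$ with $|k*u|\le\tau^{-1/2}$. The upper Gaussian bound shows that $u(t-\tau)$ has a definite mass within a definite distance of $y$. The lower Gaussian bound then gives \eqref{harnack}.

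\smallskip\noindent\textit{Step 2. Dissipation at a low level.}
Let $z=1/(u+\eta)$ and $\Phi''(u)=(u+\eta)^{-4}$. The local drift $Au$ does not contribute to \eqref{chain}, and $uz^2\le z$. Hence,
\begin{equation}\label{line1}
\frac d{dt}\int\Phi(u)\d x\le-\frac12\|z_x\|_2^2+\frac12\|Q\|_2^2,
\end{equation}
where
\begin{align*}
Q(x)&=z(x)\int|k(h)|\,|u(x-h)-u(x)|\d h\\
&=\int|k(h)|\,|z(x-h)-z(x)|\,\bigl(u(x-h)+\eta\bigr)\d h .
\end{align*}
We split this integral into three parts. For $|h|>R$, we use the second expression together with $|z(x-h)-z(x)|\le|h|^{1/2}\|z_x\|_2$ and $\|1-\eta z\|_2^2\le M/\eta$. The $L^2$-norm of this part is at most
$$
M\,\bigl\||h|^{1/2}k\bigr\|_{L^2(|h|>R)}\|z_x\|_2+2\|k\|_{L^1(|h|>R)}(M/\eta)^{1/2}.
$$
The part where $|h|\le R$ and $u(x-h)\le\eps$ has norm at most $(\eps+\eta)R\|k\|_1\|z_x\|_2$. By the first expression and \eqref{harnack}, the remaining part has norm at most $2c_*^{-1}\|k\|_1\|u\|_2$. Given $\beta>0$, we choose first $R$ large and then $\eps$ small, and obtain, for $t\ge1$ and all small $\eta$,
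$$
\|Q\|_2\le\tfrac12\|z_x\|_2+\beta\eta^{-1/2}+C_\beta .
$$
Since $\Phi\ge0$, inequality \eqref{line1} implies
$$
\limsup_{T\to\infty}\frac1T\int_1^T\|z_x\|_2^2\d t\le\frac{8\beta^2}\eta+8C_\beta^2 .
$$
If $\|u(t)\|_\infty>2\eta$, then $u(t)$ passes from $\eta$ to $2\eta$ on an interval of length at most $M/\eta$, so $\|z_x\|_2^2\ge1/(36M\eta)$. For $\beta^2=1/(600M)$ and small $\eta$, this cannot hold for all large $t$. Therefore, $\liminf_{t\to\infty}\|u(t)\|_\infty=0$.

\smallskip\noindent\textit{Step 3. Small solutions stay small.}
We split $k*u-Au$ at $|h|=R$ again. The inequalities $|u(x-h)-u(x)|\le|h|^{1/2}\|u_x\|_2$ and $\|u\|_\infty\|u\|_2\le CM\|u_x\|_2$ give
$$
\frac12\frac d{dt}\|u\|_2^2\le-\Bigl(1-R^{1/2}\|k\|_1\|u\|_2-CM\|k\|_{L^1(|h|>R)}\Bigr)\|u_x\|_2^2 .
$$
Fixing $R$ large, we see that $\|u(t)\|_2$ is nonincreasing once it is small. By Step 2, it tends to zero.
\end{proof}

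\section{Heat kernel asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Part (2) follows from Proposition \ref{prop:bounded} and part (1). To prove (1), let
$$
v(t)=e^{tD_i\Delta}u_{0,i}-u_i(t)=\int_0^t\nabla\cdot e^{(t-s)D_i\Delta}(u_ib_i)(s)\d s .
$$
By Theorem \ref{thm:decay}, the bounded function $B(s)=\|b_i(s)\|_\infty$ is $o(s^{-1/2})$. Thus,
\begin{align*}
\|v(t)\|_1&\le CM\int_0^t(t-s)^{-\frac12}B(s)\d s=o(1),\\
\|v(t)\|_\infty&\le CMt^{-\frac{d+1}2}\int_0^{t/2}B(s)\d s+Ct^{-\frac d2}\int_{t/2}^t(t-s)^{-\frac12}B(s)\d s=o(t^{-\frac d2}).
\end{align*}
Interpolation and the classical asymptotics of the heat semigroup give \eqref{gauss}.
\end{proof}

\section{A swarm which never disperses}

In this section, $d=1$ and we prove Theorem \ref{thm:swarm}. Subsection \ref{sec:barrier} constructs the moving barriers. Subsections \ref{sec:steer} and \ref{sec:periodic} provide the internal dynamics which move the swarm. The two parts are combined in Subsections \ref{sec:kernel} and \ref{sec:end}.

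\subsection{Moving barriers}\label{sec:barrier}
If $u_t=u_{xx}-(bu)_x$, then $U(x,t)=\int_{-\infty}^xu(y,t)\d y$ solves
$$
\cP_bU:=U_t-U_{xx}+bU_x=0 .
$$
We shall bound $U$ by supersolutions. All comparison functions below have locally bounded weak derivatives $H_t$, $H_x$, $H_{xx}$, and differential inequalities are understood almost everywhere. For bounded $b$, the comparison principle holds in this class on bounded domains between Lipschitz curves, as one sees by testing with $(U-H)_+$.

\begin{definition}
Let $b=b(x,t)\ge0$ be bounded and let $Z^{-1}\le\kappa\le Z$. A function $h=h(x,t)$ is a pump for $b$ of gain $\kappa$ and size $Z$ if there is an interval $I\subset[-Z,Z]$ such that $h=0$ to the left of $I$, the function $h-\kappa x$ is constant in $(x,t)$ to the right of $I$, and
$$
-1\le h_x\le Z,\qquad\cP_b(x+h)\ge Z^{-1}\qquad\text{for }x\in I,\ t>0 .
$$
\end{definition}

Thus, $x+h$ is a supersolution whose slope is multiplied by $1+\kappa$ across $I$. The next lemma shows that a sawtooth motion of the drift increases this factor to almost $e^\kappa$.

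\begin{lemma}\label{lem:step}
Let $h$ be a pump for $b$ of gain $\kappa$ and size $Z$, where $Z$ exceeds an absolute constant. Let $Z^{-1}\le\beta\le\kappa$ and $\ell=Z^{40}$. There exist a path $\sigma:[0,\infty)\to[0,\ell]$ with $\sigma(0)=0$ and $|\dot\sigma|\le Z^{-5}$, a weight $\omega=\omega(x)\in[\frac12,e^\beta]$, and a function $H=H(x,t)$ such that
\begin{enumerate}
\item $H=x$ for $x\le-\ell$, and $H-\Lambda x$ is constant for $x\ge2\ell$, where $\beta-Z^{-3}\le\log\Lambda\le\beta$;
\item $0\le H_x\le2Z\omega$;
\item $\cP_{\tilde b}H\ge\frac12Z^{-45}\omega$ for $-\ell<x<2\ell$, where $\tilde b(x,t)=b(x-\sigma(t),t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. Definition of $\sigma$ and $H$.}
Put $\eta=Z^{-5}$, $v=Z^{-10}$, $T_1=\ell/v$ and $T=(1+\eta)T_1$. Let $\sigma$ be $T$-periodic, equal to $vt$ on $[0,T_1]$ (the sweep), and decreasing linearly to $0$ on $[T_1,T]$ (the return). Let $\theta(t)$ be the fractional part of $t/T$.

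Choose a smooth $\zeta$ with $0\le\zeta\le1$, supported in $[\eta\ell,(1-\eta)\ell]$, equal to one on $[2\eta\ell,(1-2\eta)\ell]$, and with $|\zeta^{(j)}|\le C(\eta\ell)^{-j}$ for $j=1,2$. Define a continuous $\omega$, with $\omega=1$ for $x\le-\ell$, and $Q$ by
$$
Q=\frac{\beta\zeta^2}{1+3\eta}\,\omega,\qquad\omega'=\Bigl(\frac Q{(1+\eta)\ell}-\frac{\eta\omega}\ell\Bigr)\one_{(-\ell,2\ell)} .
$$
Then $\frac12\le\omega\le e^\beta$, and $\Lambda=\omega(2\ell)$ satisfies $\log\Lambda\ge\beta(1-8\eta)-3\eta\ge\beta-Z^{-3}$. Moreover,
\begin{equation}\label{Qbounds}
Q\ge\tfrac12Z^{-1}\zeta^2\omega,\qquad|Q'|\le CZ^{-34}\zeta\omega,\qquad|Q''|\le CZ^{-69}\omega .
\end{equation}
Let $\phi(z)=(1-\eta z)_+^{2+1/\eta}$, $y=x-\sigma(t)$ and $z=vh(y,t)/\kappa$. Since $h\ge-2Z$, we have $z\ge-2Z^{-8}$. In this range,
\begin{equation}\label{phibounds}
0\le\phi\le2,\qquad 0\le-\phi'\le(1-\tfrac\eta2)(1+3\eta),\qquad\phi''\ge(1+\tfrac\eta2)|\phi'| .
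\end{equation}
Set $\Phi=\phi(z)$ during sweeps, $\Phi=1$ during returns, and
$$
H(x,t)=-\ell+\int_{-\ell}^x\omega(x')\d x'+v^{-1}Q(x)\bigl(\theta(t)-\Phi(x,t)\bigr).
$$
On the support of $Q$, we have $\phi(z)=0$ at the beginning of a sweep and $\phi(z)=1$ at its end. Hence, $H$ is continuous in time, and (1) holds.

\smallskip\noindent\textit{Step 2. The differential inequalities.}
During a sweep, put $\lambda=Q|\phi'(z)|/(\kappa\omega)\in[0,1-\eta/2]$. Then
$$
H_x=\lambda\omega(1+h_y)+\bigl[(1-\lambda)\omega+v^{-1}Q'(\theta-\Phi)\bigr],
$$
and the bracket is nonnegative by \eqref{Qbounds}. This gives (2) and $\tilde bH_x\ge\lambda\omega\,\tilde b\,(1+h_y)$. Differentiating once more and using the equation for $\omega$, we obtain on $(-\ell,2\ell)$
\begin{equation}\label{PH}
\cP_{\tilde b}H\ge\frac{\eta\omega}\ell-\frac{2|Q''|}v-\frac{2|Q'||\phi'||h_y|}\kappa+S,
\end{equation}
where
$$
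S=\lambda\omega\,\cP_b(y+h)+vQ\Bigl(\phi''\frac{h_y^2}{\kappa^2}-|\phi'|\frac{h_y}\kappa\Bigr).
$$
The first term in \eqref{PH} equals $Z^{-45}\omega$, and the second one is $O(Z^{-59})\omega$. If $y$ lies to the left of $I$, the other two vanish. If $y\in I$, then $S\ge(Z^{-2}-Z^{-8})Q|\phi'|$. To the right of $I$, we have $h_y=\kappa$, so $S\ge\frac12v\eta Q|\phi'|$ by \eqref{phibounds}. In both cases, the sum of the last two terms in \eqref{PH} is at least
$$
|\phi'|\,\omega\,\bigl(\tfrac14Z^{-16}\zeta^2-CZ^{-32}\zeta\bigr)\ge-CZ^{-48}\omega .
$$
This proves (3) during sweeps. During returns, the same computation applies with $\lambda=0$ and without the last two terms in \eqref{PH}.
\end{proof}

\begin{prop}\label{prop:barrier}
For a sufficiently large integer $n$, put
$$\alpha=20/n,\qquad W=n^{50^{n+1}},\qquad\vartheta=\exp(-W^{1/3000}).$$
There exist a path $\sigma:[0,\infty)\to[0,W]$ with $\sigma(0)=0$ and $|\dot\sigma|\le1$, and a function $H$ with $H_x\ge0$, $H=0$ for $x\le-2W$ and $H(2W,t)\ge1$, such that
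\begin{equation}\label{barrier}
\cP_bH\ge W^{-1}H_x-\vartheta,\qquad\text{where }b(x,t)=\alpha\one_{\{|x-\sigma(t)|\le1\}} .
\end{equation}
\end{prop}

\begin{proof}
The function $h$ which vanishes for $x\le-1$ and has $h_{xx}=\frac\alpha2\one_{(-1,1)}$ is a pump for $\alpha\one_{[-1,1]}$ of gain $\kappa_0=\alpha$ and size $Z_0=n$. Given a pump of gain $\kappa_i$ and size $Z_i$, apply Lemma \ref{lem:step} with $\beta=\min\{\kappa_i,\log Z_i\}$. Then $H-x$ is a pump for the moved drift, of size $Z_{i+1}=Z_i^{50}$ and gain
$$\kappa_{i+1}\ge\exp(\beta-Z_i^{-3})-1 .$$
As long as $\kappa_i\le4$, this gives $\kappa_{i+1}\ge\kappa_i+\kappa_i^2/4$, so $1/\kappa_i$ decreases by at least $1/8$ at each step. Hence, the gain exceeds $4$ within $n/2$ steps. From then on, $\kappa_{i+1}\ge\frac12\min\{e^{\kappa_i},Z_i\}$. Since $\log Z_n=50^n\log n$, for large $n$ there is $i<n$ with $\kappa_i\ge\log Z_i$. This inequality persists, and so $\kappa_n\ge\frac12Z_{n-1}=\frac12W^{1/2500}$.

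We apply Lemma \ref{lem:step} once more, now with $\beta=\kappa_n$, and let $\sigma$ be the sum of the $n+1$ paths used. We obtain a function $H$ with $\cP_bH\ge W^{-1}H_x$ on an interval $(-\ell,2\ell)\subset[-W,W]$. At the endpoints, $H$ does not depend on time and has slopes $1$ and $\Lambda\ge2/\vartheta$. We redefine $H$ outside this interval, keeping it $C^1$ in $x$. On the right, we solve $H_{xx}=-H_x/W$. On the left, we take $H_x=(x+\ell+1)_+$. After adding a constant and dividing by $\Lambda$, we get all the required properties.
\end{proof}

\subsection{Steering a chaotic system}\label{sec:steer}
Consider vector fields on $(0,\infty)^\nu$ of the form
\begin{equation}\label{kolm}
F_i(r)=r_i\Bigl(\mu_i+\sum_{j}A_{ij}r_j-B_ir_i^2\Bigr),\qquad\mu_i,A_{ij}\in\R,\quad B_i\ge0 ,
\end{equation}
and put $V(r)=\sum_ir_i-\frac52$. This function will be proportional to the velocity of the swarm. We use the persistence of normally hyperbolic invariant manifolds under regular and singular perturbations \cite{Fen1,Fen2}, and the following facts from \cite{FH}: transitive Anosov flows form a $C^1$-open set, their closed orbits persist, and their weak stable manifolds are dense.

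\begin{lemma}\label{lem:anosov}
Some vector field \eqref{kolm} has a compact, attracting, normally hyperbolic invariant $3$-manifold $\mathcal M\subset(0,\infty)^\nu$ on which the flow is a transitive Anosov flow, with two closed orbits $\mathcal O_\pm$ such that $\pm V>0$ on $\mathcal O_\pm$.
\end{lemma}

\begin{proof}
Take the geodesic flow of a closed hyperbolic surface and two of its closed orbits. Embed the phase space in a cube $(1,4)^m$ so that the first coordinate equals $3$ on one orbit and $2$ on the other. Extend the generator to a smooth field $f$ which contracts strongly toward the embedded manifold. The properties in the lemma, with $x_1-\frac52$ in place of $V$, hold for all fields $C^1$-close to $f$.

The functions $\sqrt l$, with $l$ affine and positive on $[1,4]^m$, span a dense subspace of $C^1([1,4]^m)$. Indeed, differentiating $\sqrt{1+t\,e\cdot x}$ at $t=0$, we see that the closed span contains all powers $(e\cdot x)^j$. Thus, we may assume that $f_i(x)=x_i\sum_jc_{ij}\sqrt{l_j(x)}$. For large $K$, the system
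$$
\dot x_i=x_i\sum_jc_{ij}y_j,\qquad\dot y_j=Ky_j\bigl(l_j(x)-y_j^2\bigr)
$$
has an attracting slow manifold near $y_j=\sqrt{l_j(x)}$, on which the reduced field is $C^1$-close to $f$. This system has the form \eqref{kolm}. It remains to multiply all coordinates except $x_1$ by a small constant, which preserves this form and makes $V$ close to $x_1-\frac52$.
\end{proof}

The next lemma says that the integral of $V$ can be kept bounded by a choice of the initial point, even in the presence of small perturbations with memory. Primes denote derivatives with respect to a parameter $s$.

\begin{lemma}\label{lem:steer}
There exist a field $F$ of the form \eqref{kolm}, a compact set $\mathcal K\subset(0,\infty)^\nu$, a $C^1$ arc $r^0:[0,1]\to\mathcal K$ and $\eta_0>0$ such that, for every $C_1>0$, there is $R>0$ with the following property.

Let $r(\tau,s)\in\R^\nu$ and $Y(\tau,s)\in\R$, together with $r'$ and $Y'$, be continuous on $[0,\infty)\times[0,1]$ and locally Lipschitz in $\tau$, with $r(0,s)=r^0(s)$ and $Y(0,s)=0$. Put
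$$J(\tau,s)=\sup_{0\le\tau_0\le\tau}e^{(\tau-\tau_0)/2}|r'(\tau_0,s)| .$$
Assume that, for each $s$, the inequalities
\begin{equation}\label{approx}
\begin{gathered}
|\partial_\tau r-F(r)|+|\partial_\tau Y-V(r)|\le\eta_0,\\
|\partial_\tau r'-DF(r)r'|\le\eta_0J,\qquad|\partial_\tau Y'|\le C_1J
\end{gathered}
\end{equation}
hold on every interval $[0,\tau_1]$ on which
\begin{equation}\label{constraint}
r\in\mathcal K\qquad\text{and}\qquad|Y|\le R .
\end{equation}
Then, for some $s\in[0,1]$, conditions \eqref{constraint} hold for all $\tau\ge0$.
\end{lemma}

\begin{proof}
\textit{Step 1. Good arcs.}
Let $F$ be given by Lemma \ref{lem:anosov} and let $\varphi_\tau$ be its flow. Along the hyperbolic attractor $\mathcal M$, we have $\R^\nu=E^u\oplus E^{cs}$ with $\dim E^u=1$. Extend this splitting continuously and consider the cones $|e^{cs}|\le|e^u|$. After multiplying $F$ by a large constant, there is $c\in(0,1)$ such that, in all sufficiently small neighborhoods $\Omega$ of $\mathcal M$ with $\varphi_\tau(\overline\Omega)\subset\Omega$ for $\tau>0$, the vectors $e$ in the cones satisfy
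\begin{equation}\label{expand}
|D\varphi_\tau e|\ge c\exp(\tau-\tau_0)|D\varphi_{\tau_0}e|,\qquad\tau\ge\tau_0\ge0 .
\end{equation}
Moreover, $D\varphi_T$ maps the cones into the cones $|e^{cs}|\le\frac12|e^u|$ for all large $T$.

Fix $l_0>0$, small compared with the size of the local weak stable discs. We call a regular $C^1$ arc in $\Omega$ \emph{good} if it has length $l_0$ and is tangent to the cones. Such an arc crosses every local weak stable disc whose center is close enough to its midpoint. The weak stable manifolds of $\mathcal O_\pm$ are dense in $\mathcal M$. Hence, if $\Omega$ is small, there are finitely many compact discs in each of these two manifolds such that every good arc meets both families. The discs converge uniformly to $\mathcal O_\pm$ under the flow. Therefore, there is $c_1>0$ such that, for all large $T$, every good arc contains points $r_\pm$ with
\begin{equation}\label{twosigns}
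\pm\int_0^TV(\varphi_\tau r_\pm)\d\tau\ge c_1T .
\end{equation}
We fix a good arc $r^0$, a compact neighborhood $\mathcal K$ of $\overline\Omega$, the constant $K=2/c$, and a large $T$. We put $C_2=T(1+\max_{\mathcal K}|V|)$, $R_1=2C_1Kl_0$ and $R=R_1+3C_2$.

\smallskip\noindent\textit{Step 2. Induction.}
We construct closed intervals $[0,1]=I_0\supset I_1\supset\cdots$ such that $r(nT,\cdot)$ is a good arc on $I_n$ and, for $s\in I_n$, conditions \eqref{constraint} hold on $[0,nT]$ and
$$
J(nT,s)\le K|r'(nT,s)|,\qquad|Y(nT,s)|\le R_1+C_2 .
$$
Suppose that $I_n$ is given and write $r_n=r(nT,s)$. By \eqref{approx} and the Gr\"onwall inequality, if $\eta_0$ is small, then \eqref{constraint} holds up to time $(n+1)T$. Furthermore, for $0\le\tau\le T$,
$$
r(nT+\tau)=\varphi_\tau(r_n)+o(1),\qquad r'(nT+\tau)=D\varphi_\tau(r_n)r_n'+o(1)|r_n'|
$$
as $\eta_0\to0$, uniformly in $n$, $s$ and $C_1$. Thus, $r((n+1)T,\cdot)$ lies in $\Omega$ and is tangent to the cones, and \eqref{expand} gives
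\begin{equation}\label{expand2}
|r'(\tau_0)|\le Ke^{\tau_0-(n+1)T}|r'((n+1)T)|,\qquad nT\le\tau_0\le(n+1)T .
\end{equation}
Since $Ke^{-T/2}\le1$, the bound for $J$ holds at time $(n+1)T$.

If $Y(nT,\cdot)>0$ on all of $I_n$, we choose the sign minus in \eqref{twosigns}; otherwise, we choose plus. Let $I_{n+1}\subset I_n$ be an interval which contains the parameter of the corresponding point $r_\pm$ and whose image at time $(n+1)T$ has length $l_0$. By \eqref{expand2}, the integral of $V(r)$ over $[nT,(n+1)T]$ varies on $I_{n+1}$ by at most $|\nabla V|Kl_0$. Hence, for large $T$ and small $\eta_0$, the increment of $Y$ has the chosen sign on all of $I_{n+1}$. Its modulus is at most $C_2$. Finally,
$$|Y'(nT)|\le C_1\int_0^{nT}J\d\tau\le2C_1J(nT)\le2C_1K|r'(nT)|,$$
so $Y(nT,\cdot)$ oscillates on $I_n$ by at most $R_1$. In particular, $Y(nT,\cdot)\le R_1$ whenever the sign plus is chosen. In both cases, $|Y((n+1)T,s)|\le R_1+C_2$ on $I_{n+1}$. Any $s\in\bigcap_nI_n$ has the required property.
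\end{proof}

\subsection{A periodic force}\label{sec:periodic}
We now realize the field $F$ in the dynamics of finitely many Fourier modes. Let $g=\sum g_ne^{inx}$ be a real trigonometric polynomial. Let $u$ be a solution of \eqref{eq:main} of mass one, with a bounded force $k$, and set
$$
a_n=e^{in(1+g_0)t}\int_\R e^{-inx}u\d x,\qquad E_n=e^{in(1+g_0)t}\int_\R e^{-inx}u\,\bigl((k-g)*u\bigr)\d x .
$$
Then $a_0=1$, $a_{-n}=\overline{a_n}$ and, for $n\ne0$,
\begin{equation}\label{fourier}
\dot a_n=\lambda_na_n-in\sum_{m\ne0,n}g_ma_ma_{n-m}-inE_n,\qquad\lambda_n=-n^2-in(g_n-1).
\end{equation}
We write $\|a\|=\sup_{n\ne0}|a_n|$. We index the coordinates of $r$ by the set $S=\{100,100^2,\dots,100^\nu\}$ and call the indices in $\pm S$ \emph{central}. We prescribe small real numbers $\lambda_p$ for $p\in S$, and numbers
$$\gamma_m=-1/\lambda_m,\quad\re\gamma_m>0,\qquad\text{for }m=2p,\ 3p,\ p\pm q\quad(p,q\in S,\ p>q).$$
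These indices are distinct. The prescribed numbers determine $g_n=1+in+i\lambda_n/n$ and $g_{-n}=\overline{g_n}$. We put $g_n=0$ for all other $n\ne0$. Thus, $\re\lambda_n\le-cn^2$ for all noncentral $n\neq 0$.

If $E=0$, system \eqref{fourier} has the following normal form. There are polynomials $z_p=z_p(a)$, $P_p$ and $\mathcal R_p$, each in finitely many variables, such that
\begin{equation}\label{normal}
\dot z_p=z_pP_p(I)+\mathcal R_p(a),\qquad I=(|z_q|^2)_{q\in S}.
\end{equation}
Here, all terms of $\mathcal R_p$ have degree at least $21$, and all terms of $z_p-a_p$ have degree at least two and contain a noncentral factor. To see this, argue by induction on the degree. Every monomial $a_{n_1}\cdots a_{n_j}$ which appears has $\sum n_i=p$. If all its factors are central and $j\le20$, the choice of $S$ forces it to be $a_p$ times a product of factors $|a_q|^2$, and we include it in $P_p$. Otherwise, $\sum\lambda_{n_i}-\lambda_p$ has negative real part, and the monomial is removed by adding a multiple of it to $z_p$. The coefficients depend smoothly on the parameters, and they do not depend on $g_0$.

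\begin{lemma}\label{lem:realize}
Let $F$, $\mathcal K$, $\eta_0$ be as in Lemma \ref{lem:steer}. There exist $\Gamma>0$ and parameters $\lambda_p,\gamma_m$ depending on a small $\eps>0$, which converge as $\eps\to0$ to limits with $\lambda_p=0$ and $\re\gamma_m>0$, such that the field
$$\widetilde F_p(r)=2\Gamma^{-1}\eps^{-4}\,r_p\re P_p(\eps^2r)$$
satisfies $|\widetilde F-F|+|D\widetilde F-DF|\le\eta_0/2$ on $\mathcal K$.
\end{lemma}

\begin{proof}
Write $P_p(I)=\lambda_p+\sum_qC_{pq}I_q+D_p(I)+O(|I|^3)$, where $D_p$ is a quadratic form. First, let $\lambda_p=0$ for all $p\in S$. We compute on the formal center manifold, where $z_p=a_p(1+O(|I|))$.

\smallskip\noindent\textit{Step 1. Cubic terms.}
For $q\in\pm S$, $q\ne\pm p$ and $m=p+q$, we have, to leading order,
$$a_m=-im(2+im)\gamma_ma_pa_q,\qquad a_{2p}=-2ip(1+ip)\gamma_{2p}a_p^2 ,$$
where $\gamma_{-m}=\overline{\gamma_m}$. Substitution into the equation for $a_p$ gives, for $p\ne q$ in $S$ and up to additive constants independent of the parameters,
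$$
C_{pq}=-p(2+ip)\sum_{m=p\pm q}m(2+im)\gamma_m,\qquad C_{pp}=-2p^2(1+ip)(2+ip)\gamma_{2p}.
$$
For $p>q$, the Jacobian determinant of $(\re C_{pq},\re C_{qp})$ with respect to $(\im\gamma_{p+q},\im\gamma_{p-q})$ is
$$
\begin{vmatrix}2p(p+q)(2p+q)&2p(p-q)(2p-q)\\2q(p+q)(p+2q)&2q(p-q)(2q-p)\end{vmatrix}=-16pq(p^2-q^2)^2\ne0 ,
$$
and $\partial\re C_{pp}/\partial\im\gamma_{2p}=6p^3$. Thus, the matrix $\re C$ is an invertible affine function of these imaginary parts. We take $\re\gamma_{p\pm q}=1$ and arrange that $\re C=0$. This leaves $\xi=(1+ip)\gamma_{2p}$ free on a line with direction $p+2i$, and $\re\gamma_{2p}\to+\infty$ in this direction.

\smallskip\noindent\textit{Step 2. Quintic terms.}
To leading order, $a_{3p}=-3ip(g_{2p}+g_p)\gamma_{3p}a_{2p}a_p$, which is a multiple of $a_p^3$. Hence, among the terms of degree at most five in \eqref{normal}, the parameter $\gamma_{3p}$ affects only the coefficient of $I_p^2$ in $D_p$. It does so through the term $-ip(g_{3p}+g_{-2p})a_{3p}a_{-2p}$ in $\dot a_p$ and through the correction $-2ip\gamma_{2p}(g_{3p}+g_{-p})a_{3p}a_{-p}$ to $a_{2p}$. Therefore, this coefficient is affine in $\gamma_{3p}$, with slope
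$$
\Sigma_p=12p^4(2+3ip)(2+ip)\,\xi\,(2\xi-\overline\xi)+O(|\xi|)\qquad\text{as }|\xi|\to\infty .
$$
For $\xi=p+2i$, the leading term equals $-12p^4(4+p^2)(12+3p^2+16ip)$. We fix $\gamma_{2p}$ so far along the line from Step 1 that $\re\gamma_{2p}>0$ and $\re\Sigma_p<0$. Choosing $\gamma_{3p}=1+\Gamma B_p/(2|\re\Sigma_p|)$, we get
$$2\re D_p(I)=-\Gamma B_pI_p^2+D_p^0(I),$$
with quadratic forms $D_p^0$ which do not depend on $\Gamma$.

\smallskip\noindent\textit{Step 3. Unfolding.}
Put $\lambda_p=\frac12\Gamma\eps^4\mu_p$. By Step 1 and the implicit function theorem, we can change $\im\gamma_{p\pm q}$ and $\im\gamma_{2p}$ by $O(\eps^2)$ so that $2\re C_{pq}=\Gamma\eps^2A_{pq}$. Then $\widetilde F-F$ is a polynomial field with coefficients bounded by $C/\Gamma+C_\Gamma\eps^2$. We fix $\Gamma$ large and take $\eps$ small.
\end{proof}

From now on, $g$ is the polynomial given by this lemma, with $g_0=-5\eps^2$.

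\subsection{The force and the confinement estimate}\label{sec:kernel}
Let $j_0$ be a large integer. For $j\ge0$, let $\alpha_j,W_j,\vartheta_j,\sigma_j,H_j$ be given by Proposition \ref{prop:barrier} with $n=(j+j_0)^2$. Define
$$
L=\ell_0=W_0,\quad\delta=L^{-1/2},\quad w_0=1,\qquad w_j=100\,\ell_{j-1},\quad\ell_j=w_jW_j\quad(j\ge1).
$$
For large $j_0$, we have $\ell_j\le W_j^2$ and $\log W_{j+5}\le(\log W_j)^2$. Hence,
\begin{equation}\label{scales}
\sum_j\alpha_j<\infty,\qquad\vartheta_j\le\ell_{j+5}^{-10},\qquad e^{-\sqrt L/4000}\le\ell_5^{-10}.
\end{equation}
The swarm will follow the path $x_0(t)$, where
$$
x_j(t)=\sum_{i>j}(-1)^iw_i\,\sigma_i(t/w_i^2),\qquad j\ge0 .
$$
Note that $|\dot x_j|\le1/(50\ell_j)$ and $|x_i-x_j|\le2\ell_j$ for $i\le j$. The even indices will confine the solution from the left and the odd indices from the right.

Let $B=\|g\|_\infty+2$. We choose a smooth force $k$ with $|k|\le B$ such that
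\begin{align}
k(x)&=g(x)-L^{-3/2}x&&\text{for }|x|\le L,\label{K1}\\
-(k-g)(x)\sgn x&\ge\delta&&\text{for }L\le|x|\le13L,\label{K2}\\
k(x)&=-B\sgn x&&\text{for }2L\le|x|\le13L,\label{K3}\\
-k(x)\sgn x&\ge2\alpha_j/w_j&&\text{for }\bigl||x|-10\ell_j\bigr|\le2w_j,\quad j\ge1,\label{K4}
\end{align}
and $xk(x)\le0$ for $|x|\ge2L$. For $L\le|x|\le2L$, a convex combination of \eqref{K1} and \eqref{K3} will do. Since $\sum\alpha_j<\infty$, we can take $k\in L^1(\R)$. For $s\in[0,1]$, we consider the solution of \eqref{eq:main} with
$$
u_0(x)=\frac1{2\pi}\Bigl(1+2\eps\sum_{p\in S}\sqrt{r_p^0(s)}\,\cos px\Bigr)\one_{[-\pi,\pi]}(x).
$$
It is global, it has Gaussian tails on bounded time intervals, and it is a $C^1$ function of $s$ with values in $C([0,T];L^1(\R))$ for every $T$. Its center of mass satisfies $X(0)=0$ and $\dot X=\int u\,(k*u)\d x$. We put
\begin{equation}\label{rY}
\tau=\Gamma\eps^4t,\qquad r_p=\eps^{-2}|z_p(a)|^2,\qquad Y=\tfrac12\Gamma\eps^2(X-x_0).
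\end{equation}
Initially, the noncentral modes vanish, so $r=r^0(s)$ and $Y=0$. Below, constants $C$ do not depend on $\eps$, $R$, $j_0$, $s$ or time.

\begin{lemma}\label{lem:confine}
Let $\eps$ be small, $R>0$, and $j_0\ge j_0(\eps,R)$. If \eqref{constraint} holds for $0\le t\le t_1$, then on this interval $\|a\|\le C\eps$, the noncentral modes satisfy $|a_n|\le C\eps^2$ for $n\neq0$, and
\begin{equation}\label{tails}
\int_{|x-x_0(t)|\ge R_j}u(x,t)\d x\le\ell_{j+3}^{-2}\qquad\text{for all }j\ge-1,
\end{equation}
where $R_{-1}=L/4$ and $R_j=14\ell_j$ for $j\ge0$.
\end{lemma}

\begin{proof}
We take $j_0$ so large that $\delta\le\eps^{100}$ and that \eqref{constraint} implies $|X-x_0|\le L/1000$. Because of the Gaussian tails, \eqref{tails} holds on $[0,t_1]$ for all but finitely many $j$. Thus, by continuity, it suffices to assume \eqref{tails} and $\|a\|\le\eps^{3/4}$ on an interval $[0,t_2]\subset[0,t_1]$, and to improve these inequalities strictly.

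\smallskip\noindent\textit{Step 1. Fourier modes.}
By \eqref{K1} and \eqref{tails}, we have $|E_n|\le\|u\,((k-g)*u)\|_1\le C\delta$. For noncentral $n$, equation \eqref{fourier} gives
$$\frac d{dt}|a_n|\le-cn^2|a_n|+C|n|(\|a\|^2+\delta),$$
so $|a_n|\le C(\sup\|a\|^2+\delta)$. For $p\in S$, we have $|a_p|\le|z_p|+C\|a\|^2\le C\eps$. Hence, $\|a\|\le C\eps$, and then the noncentral modes are $O(\eps^2)$.

\smallskip\noindent\textit{Step 2. The outer barriers.}
Let $b=k*u$ and, for even $j\ge0$,
$$m_j=\sup_{t\le t_2}U(x_j(t)-12\ell_j,t).$$
We work in the region $x_{j+2}-12\ell_{j+2}\le x\le x_j-8\ell_j$ and use the variable $y=(x-x_j+10\ell_j)/w_j$. In this region, $x+2L\le x_0-R_{j-1}$. So the mass to the left of $x+2L$ is at most $\ell_{j+2}^{-2}$, and the remaining mass contributes a nonnegative amount to $b(x,t)$. Moreover, at least half of the mass lies within $L/4$ of $x_0$. By \eqref{K4} for $j\ge2$, and by \eqref{K3} for $j=0$,
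$$
b\ge\frac{\alpha_j}{w_j}\one_{\{|y-\sigma_j(t/w_j^2)|\le1\}}-B\ell_{j+2}^{-2}.
$$
Since $|\dot x_j|+B\ell_{j+2}^{-2}\le1/\ell_j$, inequality \eqref{barrier} shows that $\widehat H(x,t)=H_j(y,t/w_j^2)$ satisfies $\cP_b\widehat H\ge-\vartheta_j$. Next, $\xi=12+(x-x_{j+2})/\ell_{j+2}$ lies in $[0,14]$, and
$$
\cP_b(1-e^{-\xi})=\frac{e^{-\xi}}{\ell_{j+2}}\Bigl(\frac1{\ell_{j+2}}+b-\dot x_{j+2}\Bigr)\ge\frac{e^{-14}}{2\ell_{j+2}^2}.
$$
Therefore,
$$m_{j+2}+\widehat H+2e^{14}\ell_{j+2}^2\vartheta_j(1-e^{-\xi})$$
is a supersolution. It dominates $U$ on the left boundary by the definition of $m_{j+2}$, on the right boundary because $\widehat H\ge1$ there, and at $t=0$ because $U=0$ there. Evaluating it at $x=x_j-12\ell_j$, where $\widehat H=0$, we get
$$m_j\le m_{j+2}+C\ell_{j+2}^2\vartheta_j .$$
Since $m_j\to0$ as $j\to\infty$, relations \eqref{scales} give $m_j\le\ell_{j+5}^{-7}$.

The reflected argument, applied to $1-U$ along the indices $0,1,3,5,\dots$, gives the same bounds on the right. Hence, for $j\ge0$, the integral in \eqref{tails} is at most $2\ell_{j+4}^{-7}$.

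\smallskip\noindent\textit{Step 3. The inner barrier.}
Let $x_0-12L\le x\le x_0-L/8$. If $|x'-x_0|\le L/4$, then \eqref{K1} and \eqref{K2} give
$$(k-g)(x-x')\ge L^{-3/2}(x'-x_0+L/8).$$
By \eqref{tails}, the remaining points $x'$ carry mass at most $L^{-2}$ and contribute at most $1$ to $\int|x'-x_0|u\d x'$. Since $|X-x_0|\le L/1000$, we obtain
\begin{equation}\label{inward}
b\ge b_0+\delta/10,\qquad\text{where }b_0=g*u .
\end{equation}

The periodic drift $b_0=g_0+O(\eps)$ is much larger than $\delta$, and we remove it with a corrector. Denote the mean over a period by $\langle\cdot\rangle$. The function $\rho=2\pi\sum_{m\in\mathbb Z}u(\cdot+2\pi m)$ solves
$$\rho_t=\rho_{xx}-(b_0\rho)_x-f_x\qquad\text{with }\langle|f|\rangle\le C\delta .$$
Let $\tilde\rho$ solve the same problem with $f=0$. On periodic $L^1$ and $L^\infty$, the operator $\partial_xe^{t(\partial_x^2-g_0\partial_x)}$ has norm at most $Ct^{-1/2}e^{-t/2}$. Thus, the Duhamel formula gives $|\tilde\rho-1|\le C\eps$ and $\langle|\rho-\tilde\rho|\rangle\le C\delta$. Since $k-g$ is odd on $[-L,L]$, we also have
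\begin{equation}\label{velocity}
\dot X=\langle b_0\rho\rangle+O(L^{-2}).
\end{equation}
Let $\chi$ be the periodic primitive of $\tilde\rho-1$ with zero mean, and let $\Theta=x-X+\chi$. Then $\Theta_x=\tilde\rho\in[\frac12,2]$ and
$$
\cP_{b_0}\Theta=\langle b_0\tilde\rho\rangle-\dot X=\langle(b_0-g_0)(\tilde\rho-\rho)\rangle+O(L^{-2})=O(\eps\delta).
$$
By \eqref{inward}, we have $\cP_b\Theta\ge\delta/50$ if $\eps$ is small. Consequently,
$$m_0+\exp\bigl(\tfrac\delta{200}(\Theta+L/6)\bigr)$$
is a supersolution in the region considered, and it dominates $U$ on the parabolic boundary. Hence, $U(x_0-L/4,t)\le m_0+e^{-\sqrt L/4000}$. The right tail is estimated in the same way. By \eqref{scales}, inequality \eqref{tails} is strictly improved for $j=-1$ as well.
\end{proof}

\subsection{Dependence on the initial datum}\label{sec:end}
It remains to check that the variables \eqref{rY} satisfy \eqref{approx}.

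\begin{lemma}\label{lem:derivative}
Under the assumptions of Lemma \ref{lem:confine}, inequalities \eqref{approx} hold for $0\le t\le t_1$, with $C_1=C\eps^{-7}$.
\end{lemma}

\begin{proof}
\textit{Step 1. The equations for $r$ and $Y$.}
By \eqref{fourier} and \eqref{normal},
\begin{equation}\label{zeq}
\dot z_p=z_pP_p(\eps^2r)+e_p,\qquad e_p=\mathcal R_p(a)-\sum_nin\frac{\partial z_p}{\partial a_n}E_n=O(\eps^{21}),
\end{equation}
and so
\begin{equation}\label{req}
\partial_\tau r_p=\widetilde F_p(r)+2\Gamma^{-1}\eps^{-6}\re(\overline{z_p}e_p).
\end{equation}
Since $\re g_p=1$ for $p\in S$ and $g_0=-5\eps^2$, formula \eqref{velocity} gives
$$\dot X=\sum_ng_n|a_n|^2+O(L^{-2})=2\eps^2V(r)+O(\eps^3).$$
As $|\dot x_0|\le1/L$, the first inequality in \eqref{approx} follows for small $\eps$.

\smallskip\noindent\textit{Step 2. A weighted estimate of $u'=\partial_su$.}
Let $\beta=\Gamma\eps^4/2$ and
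$$[f](t)=\sup_{0\le t_0\le t}e^{\beta(t-t_0)}|f(t_0)|,$$
so that $J=[r']$. We write $[a']$ for $[\|a'\|]$. Let $\psi=\delta+\psi_0((x-x_0(t))/L)$, where $\psi_0$ is smooth, takes values in $[0,1]$, vanishes on $[-\frac14,\frac14]$ and equals one outside $[-\frac12,\frac12]$. Put $\mathcal N(t)=\int\psi|u'|\d x\ge\delta\|u'\|_1$. By \eqref{K1} and \eqref{tails},
$$
|(k-g)(x-y)|\le C(\psi(x)+\psi(y)),\qquad\int\psi u\d x\le C\delta,\qquad\int\psi^2u\d x\le C\delta^2 .
$$
Together with $|g*u'|\le C\|a'\|$, these bounds imply
\begin{equation}\label{Eprime}
|E_n'|\le C\mathcal N,\qquad\int\psi\,u\,|k*u'|\d x\le C\delta(\|a'\|+\mathcal N).
\end{equation}
The function $u'$ solves $u'_t=u'_{xx}-(bu')_x-(u\,(k*u'))_x$. We test this equation with a solution of $\varphi_t+\varphi_{xx}+b\varphi_x=0$ on $[0,t]$ such that $|\varphi|\le\psi$ at time $t$. Since $|\psi_t|+|\psi_x|+|\psi_{xx}|\le C/L\le C\delta\psi$, the maximum principle and the interior gradient estimate give, at time $t_0<t$,
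$$
|\varphi|\le e^{C\delta(t-t_0)}\psi,\qquad|\varphi_x|\le C\bigl(1+(t-t_0)^{-1/2}\bigr)e^{C\delta(t-t_0)}\psi .
$$
We have $C\delta\le\beta/2$ and $\mathcal N(0)\le C\delta|r'(0)|$. Hence, by duality and \eqref{Eprime},
\begin{equation}\label{est1}
[\mathcal N]\le C\delta J+C\delta\eps^{-4}\bigl([a']+[\mathcal N]\bigr).
\end{equation}

\smallskip\noindent\textit{Step 3. Derivatives of the Fourier modes.}
Differentiating \eqref{fourier} in $s$, we get $|a_n'|\le C(\eps[a']+[\mathcal N])$ for noncentral $n$. For $p\in S$, we have $|a_p'|\le|z_p'|+C\eps\|a'\|$. Thus,
\begin{equation}\label{est2}
[a']\le C\bigl([z']+[\mathcal N]\bigr).
\end{equation}
Next, $|e_p'|\le C(\eps^{20}\|a'\|+\mathcal N)$, and $|z_p|$ is comparable to $\eps$ because $r\in\mathcal K$. Dividing \eqref{zeq} by $z_p$ and differentiating in $s$, we find
$$
\Bigl|\frac d{dt}\frac{z_p'}{z_p}\Bigr|\le C\bigl(\eps^2|r'|+\eps^{19}\|a'\|+\eps^{-1}\mathcal N\bigr).
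$$
At $t=0$, we have $|z_p'/z_p|\le C|r'|$. Integration in time gives
\begin{equation}\label{est3}
[z']\le C\bigl(\eps^{-1}J+\eps^{16}[a']+\eps^{-4}[\mathcal N]\bigr).
\end{equation}
Since $\delta\le\eps^{100}$, inequalities \eqref{est1}--\eqref{est3} yield $[a']\le C\eps^{-1}J$ and $[\mathcal N]\le C\delta\eps^{-5}J$. Therefore, the $s$-derivative of the last term in \eqref{req} is at most $C\eps^{14}J$, which gives the second inequality in \eqref{approx}. Finally, $|\dot X'|\le2B\|u'\|_1\le C\eps^{-5}J$, so $|\partial_\tau Y'|\le C\eps^{-7}J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swarm}]
We choose the parameters in the following order. Lemma \ref{lem:steer} provides $F$, $\mathcal K$, $r^0$ and $\eta_0$, and Lemma \ref{lem:realize} provides $\Gamma$. We then fix a small $\eps$, which determines $g$ and $C_1=C\eps^{-7}$. Lemma \ref{lem:steer} gives $R$. Finally, we fix $j_0\ge j_0(\eps,R)$, which determines $k$.

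By Lemmas \ref{lem:derivative} and \ref{lem:steer}, there is $s\in[0,1]$ for which \eqref{constraint} holds for all times. By Lemma \ref{lem:confine}, the corresponding solution satisfies \eqref{tails} for all $t\ge0$. Hence,
$$
\int_\R|x-X(t)|^2u\d x\le\int_\R|x-x_0(t)|^2u\d x\le L^2+\sum_{j\ge-1}(14\ell_{j+1})^2\ell_{j+3}^{-2}<\infty .
$$
At every time, an interval of length $L/2$ carries at least half of the mass. The H\"older inequality then gives the lower bound for $\|u(t)\|_p$.
\end{proof}

\end{document}
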